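\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4-1}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sharp bounds linking the boson peak to the non-affine displacement in compressed model glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of compressed glasses indicate that the boson peak frequency $\omega_{BP}$ follows the ratio of the transverse sound speed $C_T$ to a length taken from the non-affine response. We turn this observation into a two-sided inequality with optimal constants, for the random-matrix solids that underlie self-consistent theories of glass elasticity. The length is the root-mean-square non-affine displacement per unit shear strain, $\ell$. In three dimensions, in the limit where $\ell$ is large compared with the particle spacing and at any fixed relative distance from the elastic instability, we prove that $2^{-3/4}\le\omega_{BP}\ell/C_T\le1$. This holds for every distribution of spring stiffnesses, coordination and prestress. Without acoustic branches, the corresponding inequality holds at every disorder strength and arbitrarily close to the instability. For a nearly isostatic network under compression the ratio stays between $0.595$ and $0.612$. The same length bounds the plane-wave content of the eigenvectors.
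\end{abstract}

\maketitle

\section{Introduction}

A glass has more low-frequency vibrations than its sound speeds predict. The excess appears as a maximum of $g(\omega)/\omega^2$, the boson peak, where $g$ is the vibrational density of states (vDOS). A glass also deforms non-affinely: under a uniform strain its particles move away from the positions that continuum elasticity assigns to them. Simulations have long suggested that the two facts are related \cite{Tanguy02,Leonforte06}. L\'eonforte \cite{Leonforte11} followed Lennard-Jones and silica glasses under compression. He found that $\omega_{BP}$ has the same pressure trend as $2\pi C_T/\xi_{naff}$, where $\xi_{naff}$ is the size of the non-affine vortices, and that the eigenvectors cease to be plane waves around that frequency.

This relation is empirical, and its length is delicate, because non-affine correlations are scale free and the vortex size grows with the sample \cite{DiDonna05,Maloney06}. Later studies use lengths taken from the response to force dipoles \cite{Lerner18,Rainone20}, from fluctuations of the moduli \cite{Mahajan21}, or from the response to imposed waves \cite{LB26,Lerner26}. The proportionality between $\omega_{BP}$ and a sound speed over such a length is then a numerical finding or a scaling estimate.

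Theory has proceeded one type of disorder at a time: Gaussian moduli \cite{Schirmacher06}, Wishart matrices \cite{Franz15,Conyuh21,Conyuh25}, and nearly isostatic networks. The closest earlier result is that of DeGiuli \emph{et al.} \cite{DeGiuli14}, who solved the effective-medium equations for identical springs near isostaticity, with prestress. Their expressions for $\omega_{BP}$ and the shear modulus, combined with the length $\ell_c$ of Ref.~\cite{Lerner14}, imply the scaling $\omega_{BP}\sim C_T/\ell_c$ in that case. To our knowledge, no relation uniform in the form of the disorder has been derived. It is not obvious that one exists, since a broad stiffness distribution can produce several peaks at very different frequencies.

In the following we prove such a relation for a family of solvable models that contains these cases. The length is the amplitude $\ell$ of the non-affine field per unit strain, which in three dimensions has a finite large-volume limit. After presenting the models, we show that \emph{(i)} the highest peak lies between $2^{-3/4}$ and $1$ times a frequency fixed by the static response; \emph{(ii)} this frequency is $C_T/\ell$ for a pronounced peak in three dimensions, which constrains the pressure dependence; \emph{(iii)} the noise in the eigenvectors is at least $(\omega\ell/C_T)^2$ before it saturates. The work is entirely analytical.

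\section{Technical details}

\subsection{Model systems}

We consider $D$ degrees of freedom of unit mass, with uniform translations removed, and let $D\to\infty$. A homogeneous reference solid has dynamical matrix $M_0$. Its eigenvectors $\mathbf e_k$ are plane waves, with eigenvalues $\varepsilon_k\in(0,1]$ and $\varepsilon_k\simeq c_T^2k^2$ for long transverse waves. The limiting density $\nu(\varepsilon)$ of the $\varepsilon_k$ is taken to be H\"older continuous on the real line, positive on $(0,1)$, and of Debye form $\nu\propto\sqrt\varepsilon$ at small $\varepsilon$. We write
\begin{equation}
\Gamma(\zeta)=\int\frac{\nu(\varepsilon)\,d\varepsilon}{\varepsilon-\zeta},\qquad
\Gamma_0=\Gamma(0)=\lim\frac1D\sum_k\frac1{\varepsilon_k}.
\end{equation}
We also use the Einstein reference $M_0=1$, which has no acoustic branches and $\Gamma_0=1$.

The disordered solid has dynamical matrix
\begin{equation}\label{model}
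\begin{split}
M&=M_0^{1/2}KM_0^{1/2},\\
K&=\sum_\alpha\kappa_\alpha\mathbf n_\alpha\mathbf n_\alpha^{T}+\sqrt v\,W-p .
\end{split}
\end{equation}
The $\mathbf n_\alpha$ are independent Gaussian vectors of covariance $1/D$ and represent springs of stiffness $\kappa_\alpha>0$. The measure $D^{-1}\sum_\alpha\delta_{\kappa_\alpha}$ tends to an arbitrary finite measure $\rho$ of bounded support, whose mass is the number of springs per degree of freedom. The independent matrix $W$ is drawn from the Gaussian orthogonal ensemble with off-diagonal variance $1/D$, and describes modulus fluctuations of either sign. The number $p$ is the prestress, positive under compression. We assume that disorder is present and that the solid is stable, meaning that $K$ is bounded below by a positive constant independent of $D$.

Let $\mu$ be the limiting spectral law of $K$, and set
\begin{equation}
m(\lambda)=\int\frac{\mu(d\lambda')}{\lambda'-\lambda},\qquad m_j=\int\lambda^{-j}\mu(d\lambda).
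\end{equation}
For $\Im\lambda>0$, the Marchenko--Pastur equation \cite{MP67,Pastur72} states that $y=1/m(\lambda)$ satisfies
\begin{equation}\label{MP}
\lambda=F(y)\equiv-p-y-\frac vy+\int\frac{\kappa y}{\kappa+y}\,\rho(d\kappa).
\end{equation}

\subsection{Static response and non-affine length}

Apply the static force $\mathbf e_k$, a long transverse wave, as in Refs.~\cite{Baumgarten17,Lerner26}. Split the displacement as $M^{-1}\mathbf e_k=\chi_k\mathbf e_k+\delta\mathbf U_k$, with $\delta\mathbf U_k\perp\mathbf e_k$. The first term carries a shear strain $k\chi_k$, and the second is the non-affine field. We define
\begin{equation}\label{def}
C_T^2=\frac1{k^2\chi_k},\qquad
\ell^2=\frac{\langle\|\delta\mathbf U_k\|^2\rangle}{k^2\chi_k^2}.
\end{equation}

The law of $K$ is rotation invariant. Hence $(K^{-1})_{kk}\to m_1$, and $D\langle(K^{-1})_{jk}^2\rangle\to m_2-m_1^2$ for $j\ne k$. Since $(M^{-1})_{jk}=(K^{-1})_{jk}/\sqrt{\varepsilon_j\varepsilon_k}$, we find $\chi_k=m_1/\varepsilon_k$ and $\langle\|\delta\mathbf U_k\|^2\rangle=\Gamma_0(m_2-m_1^2)/\varepsilon_k$. Therefore
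\begin{equation}\label{ell}
C_T^2=\frac{c_T^2}{m_1},\qquad
T\equiv\frac{m_1^2}{m_2}=\frac{b^2}{b^2+\ell^2},
\end{equation}
where $b=c_T\sqrt{\Gamma_0}$ is of the order of the particle spacing. The static response thus defines the frequency
\begin{equation}\label{ws}
\omega_s=\Big(\frac{m_1}{\Gamma_0m_2}\Big)^{1/2}=\frac{C_T}{\sqrt{\ell^2+b^2}} .
\end{equation}
For the Einstein reference, $\omega_s^2=m_1/m_2$ is the Rayleigh quotient of the response to any fixed force. It is the analogue of the dipole frequency of Refs.~\cite{Lerner18,Rainone20}.

\subsection{Vibrational modes from the self-consistent equations}
\label{sec:sc}

Let $G(z)=\lim D^{-1}\mathrm{Tr}(M-z)^{-1}$, so that $g(\omega)=(2\omega/\pi)\Im G(\omega^2+i0)$. The matrices $M_0$ and $K$ are asymptotically free \cite{Voiculescu91,Collins06}. The subordination theorem \cite{Biane98,BB07} then provides analytic maps $\zeta(z)$ and $\lambda(z)$ of the upper half-plane into itself such that
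\begin{equation}\label{sub}
\begin{split}
\psi&\equiv zG(z)=\zeta\Gamma(\zeta)=\lambda m(\lambda),\\
\lambda&=zh(\zeta),\qquad h=\Gamma/(1+\zeta\Gamma).
\end{split}
\end{equation}
It also states that the diagonal element of $z(M-z)^{-1}$ on plane waves of eigenvalue $\varepsilon$ is $\zeta/(\varepsilon-\zeta)$.

In terms of the complex modulus $\Sigma=z/\zeta$ and of $\Lambda=\int\nu\varepsilon\,d\varepsilon/(\Sigma\varepsilon-z)$, Eqs.~\eqref{MP} and \eqref{sub} read
\begin{equation}
\Sigma=-p-v\Lambda+\int\frac{\kappa\,\rho(d\kappa)}{1+\kappa\Lambda}.
\end{equation}
For $\rho=0$ this is the single-modulus form of heterogeneous elasticity theory \cite{Schirmacher06}. For $v=0$ it is the Wishart solid with prestress, and near isostaticity it reduces to the quadratic equation of Ref.~\cite{DeGiuli14}.

We now put Eq.~\eqref{MP} in a normal form. The point $y_0=1/m_1$ satisfies $F(y_0)=0$ and $F'(y_0)=-T$. Set
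\begin{equation}
\begin{gathered}
x=\frac{m_2}{m_1}\lambda,\qquad \hat m=\frac m{m_1}=\frac1{1+u},\\
s=1-t=\frac{\kappa}{\kappa+y_0}.
\end{gathered}
\end{equation}
Let $\sigma(ds)$ be the image of $s^2\rho(d\kappa)$, plus a mass $v/y_0^2$ at $s=0$. With $y=y_0(1+u)$, direct subtraction gives
\[
F(y)-F(y_0)=y_0u\Big[-1+\int\frac{\sigma(ds)}{1+tu}\Big].
\]
The mass of $\sigma$ is therefore $1-T$. Putting $a(ds)=t\,\sigma(ds)/T$, we obtain
\begin{equation}\label{xu}
x=-u-u^2\int\frac{a(ds)}{1+tu}.
\end{equation}
With $u=-1/(1+q)$ this becomes
\begin{equation}\label{xq}
(1+q)\,x=1-\int\frac{a(ds)}{q+s},\qquad \hat m=1+\frac1q .
\end{equation}
All the parameters of the model are now contained in one finite positive measure $a$ on $[0,1]$.

The mass $A$ of $a$ measures the proximity of the instability. For $v=0$, let $p_c=\max_{y\ge0}[F(y)+p]$ be the critical prestress. Letting $y\to0$ in Eq.~\eqref{xu} gives $\int a/s=1+p/(Ty_0)$, and the concavity of $F$ gives $Ty_0\ge p_c-p$. Hence, for every stiffness distribution,
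\begin{equation}\label{Abound}
A\le1\quad(p\le0),\qquad A\le\frac1{1-p/p_c}\quad(p>0).
\end{equation}

By a \emph{solution} for a given $a$ we mean an analytic map $\hat m$ of the upper half-plane into itself that obeys Eq.~\eqref{xu}. We will often use the following fact.

\emph{Uniqueness.} If $\Im u<0$ and $\Im x(u)>0$, then $u$ is the value taken by the solution at $x(u)$.

To see this, write $x(u)-x(u')=-(u-u')J(u,u')$, where
\[
J=1+\int\frac{a(ds)}t\Big[1-\frac1{(1+tu)(1+tu')}\Big]
\]
and the integrand is $u+u'$ at $t=0$. The inequality between arithmetic and geometric means gives $2\Re J(u,u')\ge J(u,\bar u)+J(u',\bar u')$. Since $J(u,\bar u)=-\Im x(u)/\Im u$, the right side is positive for two points of the stated kind. They therefore cannot share the same $x$.

\section{Results for the vibrational spectrum}

\subsection{Position of the peak without acoustic branches}
\label{sec:local}

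For the Einstein reference $M=K$ and $x=\omega^2/\omega_s^2$. The reduced vDOS $g/\omega^2$ is proportional to
\begin{equation}
R(x)=\Im\hat m(x+i0)/\sqrt x .
\end{equation}

\textbf{Result 1.} \emph{Let $\hat m$ be the solution for any finite positive measure $a$ on $[0,1]$. Either $R$ is bounded, and its global maxima lie in $[2^{-3/2},1]$, or it is unbounded (an atom counts as an infinite value), and this happens only near points of $[1/2,1]$. For the Einstein reference, every stable model thus obeys}
\begin{equation}\label{res1}
2^{-3/4}\le\omega_{BP}/\omega_s\le1 .
\end{equation}

We describe the density by a curve in the $q$ plane, a device introduced by Biane \cite{Biane97} and used to study unimodality in Ref.~\cite{Hasebe13}. The two estimates that locate the maximum are steps \emph{(iii)} and \emph{(iv)} below.

\emph{(i) The spectral curve.} Write $q=\beta-i\eta$, where $\eta>0$ because $\Im\hat m=\eta/|q|^2$. Define
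\begin{equation}
X=\int\frac{a(ds)}{|q+s|^2},\qquad
\Theta=\int\frac{1+2\beta+s}{|q+s|^2}\,a(ds).
\end{equation}
Let $\mathbb E$ be the average over the probability measure $a/(X|q+s|^2)$, and $\bar s=\mathbb E s\in[0,1]$. Since $\bar q+s=(1+2\beta+s)-(1+q)$, Eq.~\eqref{xq} gives
\begin{equation}\label{xX}
x=X+\frac{1-\Theta}{1+q},\qquad \Theta=X(1+2\beta+\bar s).
\end{equation}
Thus $\Im x>0$ exactly when $\Theta<1$. Every finite non-real boundary value of $q$ lies on the curve $\mathcal C=\{\eta>0,\ \Theta=1\}$, where
\begin{equation}\label{curve}
x=X=\frac1{1+2\beta+\bar s},\qquad R^{-2}=\frac{|q|^4X}{\eta^2}.
\end{equation}
Differentiating Eq.~\eqref{xq} at a point of $\mathcal C$ gives
\begin{equation}\label{dq}
(1+q)\,dx=2i\eta x\phi\,dq,\qquad \phi=\mathbb E\frac1{q+s}.
\end{equation}
Here $\Im\phi>0$, so $x(q)$ is locally invertible. By uniqueness, its inverse continues the solution across the real axis. Every point of $\mathcal C$ is therefore a boundary value, and $R$ is smooth there.

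\emph{(ii) Singular peaks.} The function $\hat m$ is large only when $q$ is small. If $q\to0$ with $\Theta\le1$, Eq.~\eqref{xX} shows that $X$ stays bounded and that
\begin{equation}\label{sing}
x=1-X\bar s+o(1),\qquad 0\le X\bar s\le\frac{\bar s}{1+\bar s}+o(1).
\end{equation}
So $x$ accumulates in $[1/2,1]$, uniformly in $a$.

Let $\Theta_0=\int a\,(1+s)/s^2$. If $\Theta_0\le1$, then $\Theta<1$ on the whole half-line $q=-i\eta$, where $\Im\hat m=1/\eta$ is unbounded. This is the second alternative of Result 1.

If $\Theta_0>1$, Fatou's lemma shows that $q$ stays away from $0$, so $\hat m$ is bounded. The curve then contains a point $q_1=-i\eta_1$. The part of $\mathcal C$ on which $R\ge R(q_1)$ is compact: $\Theta\to0$ at infinity, and $\eta=R|q|^2\sqrt X$ is bounded below there. Hence $R$ attains its maximum.

\emph{(iii) The maximum has $\beta\ge0$.} Take any $q\in\mathcal C$ with $\beta<0$, possibly on a different band of the spectrum. Set $\Delta=\eta_1^2-|q|^2$, and introduce the positive measure
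\[
d\varpi=\frac{a(ds)}{(s^2+\eta_1^2)\,|q+s|^2}.
\]
The identity $\Theta(q)-\Theta(q_1)=0$ reads
\[
\int\big[(1+s)\Delta+2|\beta|s-2|\beta|\eta_1^2\big]\,d\varpi=0 .
\]
It implies $2|\beta|\eta_1^2\ge\Delta$ when $\Delta>0$, and this inequality is trivial otherwise. Since $s^2\le s$, it follows that
\[
|q|^2X(q)-\eta_1^2X(q_1)=\int\big[2|\beta|\eta_1^2s-\Delta s^2\big]\,d\varpi\ge0 .
\]
By Eq.~\eqref{curve} and $|q|>\eta$,
\[
R(q)^{-2}>|q|^2X(q)\ge\eta_1^2X(q_1)=R(q_1)^{-2}.
\]
Every point with $\beta<0$ is thus lower than $q_1$.

\emph{(iv) The maximum has $\beta\le\sqrt2-1$.} Equation~\eqref{dq} gives $x\,d\hat m/dx=i(1+q)/(2\eta\phi q^2)$, and hence
\[
1+2\frac{d\ln R}{d\ln x}=\frac{\Re[(1+q)\bar\phi\,\bar q/q]}{\eta^2|\phi|^2}.
\]
Inserting $\bar\phi=\mathbb E[(q+s)/|q+s|^2]$, the numerator becomes
\[
\mathbb E\,\frac{\eta^2+\beta^2+(1+s)\beta+s\Re(\bar q/q)}{|q+s|^2}.
\]
We have $\Re(\bar q/q)\ge-1$. The expression $\beta^2+(1+s)\beta-s$ is linear in $s$, and is positive at both $s=0$ and $s=1$ when $\beta>\sqrt2-1$. The numerator then exceeds $\eta^2\,\mathbb E|q+s|^{-2}\ge\eta^2|\phi|^2$. So $R$ is strictly increasing at such a point, which cannot be a maximum.

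At the maximum we therefore have $1\le1+2\beta+\bar s\le2\sqrt2$, and Eq.~\eqref{curve} completes the proof.

The upper bound is attained by Gaussian disorder, for which $a$ sits at $s=0$. Then $R^2=\eta^2/(A|q|^2)$, which is largest at $\beta=0$, that is at $x=1$. The lower bound is approached in Sec.~\ref{sec:P}.

\subsection{Position of the peak in three dimensions}
\label{sec:3d}

We now restore the acoustic branches, and let $\omega_{BP}$ maximize the full $g(\omega)/\omega^2$, phonons included. The proof applies equally to frequencies at which the supremum is reached up to a factor $1-o(1)$.

\textbf{Result 2.} \emph{Fix $\nu$ and any number $A_{\max}$. Along every sequence of stable models with $A\le A_{\max}$ and $\ell/b\to\infty$,}
\begin{equation}\label{res2}
2^{-3/4}-o(1)\le\frac{\omega_{BP}\,\ell}{C_T}\le1+o(1).
\end{equation}

By Eq.~\eqref{Abound}, for spring networks the condition on $A$ is met as soon as $p\le0$ or $p$ stays below a fixed fraction of $p_c$. The stiffness distribution may vary freely along the sequence.

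The limit is $T\to0$, in which $\omega_s\ell/C_T\to1$. Put $w=z/\omega_s^2$. Equation~\eqref{sub} becomes
\begin{equation}\label{scaled}
x=w\,h(\zeta)/\Gamma_0,\qquad\psi=\zeta\Gamma(\zeta)=Tx\hat m(x),
\end{equation}
and the reduced vDOS is proportional to
\begin{equation}
\mathcal R(w)=\Im[x\hat m(x)]/w^{3/2}.
\end{equation}
Below, $\lesssim$ hides constants that depend only on $\nu$ and $A_{\max}$.

The assumptions on $\nu$ make $\Gamma$ continuous on the closed upper half-plane, with $|\Gamma|\lesssim1/(1+|\zeta|)$ and $\Im\Gamma\lesssim|\zeta|^{1/2}$. The function $\Gamma$ has no zero there: its imaginary part is positive except on the real half-lines $\zeta\le0$ and $\zeta\ge1$, where it has a strict sign. Also $\zeta\Gamma\to-1$ at infinity. Hence $\psi$ is bounded, the vDOS has no singular part, and $\psi\to0$ forces $\zeta\to0$. On the real axis we use boundary values, which exist almost everywhere, and we need only consider points with $\Im\psi>0$.

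\emph{(i) High frequencies.} Let $f=1/(\varepsilon-\zeta)$, and let $\langle\cdot\rangle_\nu$ be the average over $\nu$. Then
\begin{align}
\Im\psi&=\Im\zeta\,\langle\varepsilon|f|^2\rangle_\nu\le\Im\zeta\,\langle|f|^2\rangle_\nu,\label{impsi}\\
|1+\psi|^2\Im h&=\Im\Gamma-|\Gamma|^2\Im\zeta=\Im\zeta\;\mathrm{Var}_\nu f .\label{imh}
\end{align}
The variance is half the double average of $(\varepsilon-\varepsilon')^2|f(\varepsilon)|^2|f(\varepsilon')|^2$. It is therefore at least $\langle|f|^2\rangle_\nu\mathrm{Var}_\nu(\varepsilon)/[2(1+|\zeta|)^2]$. Using $|h|\,|1+\psi|=|\Gamma|$, we obtain $|h|^2\Im\psi\lesssim\Im h$, which extends to the boundary by continuity. In particular $\Im x>0$ for real $w$.

The Cauchy--Schwarz inequality gives $|m(\lambda)|^2\le m_1\Im[\lambda m(\lambda)]/\Im\lambda$. For real $z$ we conclude that
\begin{equation}
|\psi|^2\le m_1z\,\frac{|h|^2\Im\psi}{\Im h}\lesssim Tw .
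\end{equation}
For $w\ge T^{-3/4}$ this gives $\mathcal R\le|\psi|/(Tw^{3/2})\lesssim T^{1/4}$. For $w\le T^{-3/4}$ it gives $\zeta\to0$, and hence $x=w[1+o(1)]$ uniformly.

\emph{(ii) Low frequencies.} Equation~\eqref{xu} reads $x=-u+O(Au^2)$ near $u=0$. By local inversion and uniqueness, $\hat m=1+x+O(x^2)$ is analytic in a disc $|x|<2x_0$ and real on its real diameter, with $x_0$ depending only on $A_{\max}$. For $w\le x_0$ we then have $|\zeta|\lesssim Tw$ and, by Eq.~\eqref{imh},
\[
\Im[x\hat m]\lesssim\Im x\lesssim w|\zeta|^{1/2}.
\]
So $\mathcal R\lesssim T^{1/2}$ in this range.

\emph{(iii) The limiting problem.} Index the models by $n$. It suffices to show that every subsequence has a further subsequence satisfying Eq.~\eqref{res2}. We may thus assume that $a_n\to a$ weakly and, by Montel's theorem, that $\hat m_n\to\hat m$ in the upper half-plane. The limit is not constant, by \emph{(ii)}, so it is the solution for $a$. Let $R$ be its reduced density.

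For fixed $w$ with $\Im w>0$, the spectral representation of $G$ and $G(0)\le\Gamma_0m_1$ give $|\psi|\le T|w|^2/\Im w$. Hence $x\to w$ and $\psi/(Tw)\to\hat m(w)$. Convergence of Stieltjes transforms implies vague convergence of the corresponding measures, so
\begin{equation}\label{lower}
\liminf_n\,\sup\mathcal R_n\ge\sup R>0 .
\end{equation}

\emph{(iv) Location of the maximum.} Let $w_n$ maximize $\mathcal R_n$, and let $x_n,q_n$ be the corresponding points. By the three preceding steps, $x_0\le w_n\le T_n^{-3/4}$ and $x_n=w_n[1+o(1)]$.

If $q_n\to0$, Eq.~\eqref{sing} shows that $w_n$ accumulates in $[1/2,1]$. Otherwise we may assume that $\hat m_n(x_n)$ is bounded. Then $\mathcal R_n\lesssim w_n^{-1/2}$, up to this bound, so $w_n$ is bounded by Eq.~\eqref{lower}. Along a subsequence $x_n\to x>0$, and $\hat m_n(x_n)$ has a limit with positive imaginary part. Passing to the limit in Eq.~\eqref{xq} gives a point of $\mathcal C$ with $R(x)=\lim\mathcal R_n(w_n)\ge\sup R$. This is a global maximum of $R$, so $x\in[2^{-3/2},1]$ by Result 1. This proves Eq.~\eqref{res2}.

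Two consequences of the proof are useful. If the limiting $\Theta_0$ exceeds $1$, the case $q_n\to0$ is excluded, so $w_n$ accumulates at the maxima of $R$. Also, step \emph{(ii)} and Eq.~\eqref{lower} show that the peak exceeds the Debye level by a factor at least of order $\ell/b$. Result 2 therefore concerns pronounced peaks.

\subsection{Pressure dependence of the boson peak frequency}
\label{sec:P}

Compression changes the prestress, the coordination and the stiffnesses in ways that depend on the material. None of them appears in Eq.~\eqref{res2}. Along any compression path in the regime of Result 2, $\omega_{BP}(P)$ therefore follows $C_T(P)/\ell(P)$ within a factor $2^{3/4}\simeq1.68$. In the form used in Ref.~\cite{Leonforte11}, $\omega_{BP}=2\pi C_T/\xi$ with $6.28\,\ell\le\xi\le10.57\,\ell$.

The Debye frequency is proportional to $C_T/b$, so $\omega_{BP}/\omega_D$ follows $b/\ell$ within the same factor. The peak must outrun the Debye frequency whenever compression reduces $\ell/b$ by more than this factor. This agrees qualitatively with the trends reported for silica \cite{Leonforte11}.

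The window is much narrower near isostaticity. Take $v=0$, stiffnesses in a fixed compact interval of $(0,\infty)$, and $1+\delta$ springs per degree of freedom, with $\delta\to0^+$. With $\gamma=\int\rho(d\kappa)/\kappa$,
\[
F(y)=-p+\delta y-\gamma y^2+O(y^3),\qquad p_c\simeq\delta^2/4\gamma .
\]
At fixed $r=(1-p/p_c)^{1/2}$ we find $y_0\simeq\delta(1+r)/2\gamma$ and $T\simeq\delta r\to0$. The measure $a$ tends to a mass $A=(1+r)/2r$ at $s=1$, for which $\Theta_0=2A>1$.

Equation~\eqref{xu} is now quadratic. With $Y=4Ax-1>0$ it gives
\[
R^2\propto\frac{Y}{(Y+1)(Y+r^{-2})^2},
\]
whose only maximum solves $2Y^2+Y=r^{-2}$. This is the peak position of Ref.~\cite{DeGiuli14}. Expressed through $\ell$, it becomes
\begin{equation}\label{iso}
\frac{\omega_{BP}\,\ell}{C_T}\to\bigg[\frac{3r+\sqrt{r^2+8}}{8(1+r)}\bigg]^{1/2}.
\end{equation}
The derivative of the bracket has the sign of $3\sqrt{r^2+8}+r-8$, which is positive. The ratio thus falls from $\sqrt{3/8}=0.612$ at $p=0$ to $2^{-3/4}=0.595$ as $p\to p_c$. It changes by $3\%$ while $\omega_{BP}/\omega_{BP}(p=0)$ goes to zero.

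This shows that the lower constant in Eq.~\eqref{res2} is optimal. It is also optimal in Eq.~\eqref{res1}, since the shifted Marchenko--Pastur density of identical springs has the same limit $R$.

The upper constant in Eq.~\eqref{res2} is reached by under-constrained networks held by a weak tension: $\delta\to0^-$ and $0<-p\ll\delta^2$. There $T\simeq|\delta|$ and $A\simeq\gamma|p|/\delta^2\to0$, with $a$ concentrated near $s=1$. The limiting $R$ is an atom, so $q_n\to0$, and Eq.~\eqref{sing} gives $x\to1$.

\section{Results for the vibrational eigenvectors}

Reference~\cite{Leonforte11} measures the noise of an eigenvector by removing the plane waves of the same frequency. We use an infinite-volume version of this quantity. By Sec.~\ref{sec:sc}, the modes of frequency $\omega$ have on average the weight
\begin{equation}
\frac{\Im\zeta}{\Im\psi}\,\frac{\varepsilon\,\nu(\varepsilon)\,d\varepsilon}{|\varepsilon-\zeta|^2}
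\end{equation}
on the plane waves in $d\varepsilon$. Fix $\theta\in(0,1)$. The noise $\mathcal N$ is the weight outside the acoustic shell $\big|\varepsilon/|\zeta|-1\big|\le\theta$. We take the limit of Sec.~\ref{sec:3d}, with $a_n\to a$ and $w=(\omega\ell/C_T)^2$ fixed, and call $x_e$ the lower edge of the limiting spectrum.

\textbf{Result 3.} \emph{For $0<w<x_e$,}
\begin{equation}\label{res3}
\mathcal N\to\frac{w\hat m'(w)}{\hat m(w)+w\hat m'(w)}\ge\Big(\frac{\omega\ell}{C_T}\Big)^2,
\end{equation}
\emph{with equality to first order in $w$. Wherever $R$ is positive and finite, and in particular at a finite peak, $\mathcal N\to1$.}

Outside the shell $|\varepsilon-\zeta|\ge\varepsilon\theta/(1+\theta)$. Since $\zeta\to0$, dominated convergence gives $\mathcal N=[1+o(1)]\Gamma_0\Im\zeta/\Im\psi$. Using $\Im\psi=\Re\Gamma\,\Im\zeta+\Re\zeta\,\Im\Gamma$, we get
\begin{equation}\label{Z}
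1-\mathcal N=\frac{\Re\zeta\,\Im\Gamma}{\Im\psi}+o(1).
\end{equation}
In both cases of Result 3 the limiting map $x(u)$ is locally invertible. By uniqueness, the $\hat m_n$ then continue analytically to a fixed neighbourhood of $w$ and converge there to $\hat m$. In the first case they are real on the real axis.

Where $R>0$, both $\Im\psi$ and $|\zeta|$ are of order $T$, while $\Im\Gamma\to0$. Hence $\mathcal N\to1$.

Below the edge, $\Im\psi\simeq T(w\hat m)'\,\Im x$ and $\Re\zeta\simeq Tw\hat m/\Gamma_0$. Equations~\eqref{impsi} and \eqref{imh} give $\Im\zeta=O(\Im\psi)=O(T\Im\Gamma)$, and thus $\Im x\simeq w\Im\Gamma/\Gamma_0$. Equation~\eqref{Z} becomes $1-\mathcal N\to\hat m/(w\hat m)'$.

Finally, $\hat m(w)$ is the average of $(1-w\tau)^{-1}$ over a variable $\tau\in[0,1/x_e]$ of mean $1$, because $\hat m=1+w+O(w^2)$. The derivative $(w\hat m)'$ is the average of $(1-w\tau)^{-2}$. Jensen's inequality gives $(w\hat m)'\ge\hat m^2$ and $\hat m\ge1/(1-w)$. So $\hat m/(w\hat m)'\le1-w$, which completes the proof.

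The noise thus grows from $(\omega\ell/C_T)^2$ and has saturated at the peak, as in the picture of Ref.~\cite{Leonforte11}. Saturation may, however, come much earlier. Near isostaticity $x_e=r/[2(1+r)]$, which is the onset frequency of Ref.~\cite{DeGiuli14} and vanishes at the instability. The frequency $C_T/\ell$ continues to locate the peak there, but the plane waves are lost well below it.

\section{Concluding remarks}

We have shown that, in the solids of Eq.~\eqref{model}, the static non-affine response fixes the position of the highest peak of $g(\omega)/\omega^2$ within the optimal window $[2^{-3/4},1]$. The statement is uniform in the stiffness distribution, the coordination and the prestress. It replaces an observed common trend under pressure, and scaling laws for particular types of disorder, by an inequality with no adjustable parameter.

The inequality can be tested with existing methods, since $\ell$ requires only the solution of a linear system. In the model, the imposed-wave frequency of Refs.~\cite{LB26,Lerner26} is $C_Tk/(1+k^2\ell^2)^{1/2}$. The dispersion length $\xi_s$ of Ref.~\cite{LB26}, defined by $\omega/C_Tk\simeq1-k^2\xi_s^2/96$, is then $\sqrt{48}\,\ell$ when $\ell\gg b$. Equation~\eqref{res2} predicts $4.1\le\omega_{BP}\xi_s/C_T\le7.0$.

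The results have three limits. First, the models are of mean-field type. They have no quasi-localized modes, and a single modulus scales both polarizations. For Lennard-Jones or silica glasses Eq.~\eqref{res2} is a prediction, which we have neither proved nor tested. Second, with acoustic branches the bounds are asymptotic. We have not treated weak peaks, nor the case where $A$ diverges together with $\ell/b$. Third, Result 2 does not cover two dimensions, where $\Gamma_0$ and $\ell^2$ grow logarithmically with the sample size and the peak is defined from $g/\omega$. This change of weight matters. In the example of Sec.~\ref{sec:P}, the maximum of $\Im\hat m$ lies at $x=(1+r^2)/[2r(1+r)]$, which is unbounded as $r\to0$. A two-dimensional law valid up to the instability would therefore need a different length.

\end{document}
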